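\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\size}{\mathrm{size}}
\newcommand{\leaf}{\mathrm{leafsize}}
\newcommand{\Stab}{\mathrm{Stab}}

\title{Syntactic versus Semantic Invariance for AC$^0$ Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U\subset V$ be linear subspaces of $\{0,1\}^n$, and let $m$ be the least Hamming weight in $U^\bot\setminus V^\bot$. Rossman proved that a depth $d+1$ formula which is syntactically $U$-invariant and non-constant over $V$ has size at least $2^{d(m^{1/d}-1)}$. He asked whether this bound, or at least $2^{\Omega(m^{1/d})}$, still holds when only the computed function is assumed to be $U$-invariant. We show that both bounds fail for every $d\ge2$, by constructing linear codes $U$ whose membership functions have depth $d+1$ formulas of leafsize $m^{O(m^{1/(2d-1)})}$. These formulas have polynomial size, whereas $U$-invariant formulas of polynomial size for the same functions need depth at least $2d$. Under the syntactic hypothesis, we determine the best possible lower bounds on size and leafsize exactly, for all $d$ and $m$. In particular, the leafsize is at least $m\cdot2^{d(m^{1/d}-1)}$, which settles a second problem of Rossman.
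\end{abstract}

\maketitle

\section{Introduction}

A vector $u\in\{0,1\}^n$ acts on an $\AC$ formula by negating every literal whose index lies in the support of $u$. For a linear subspace $U$, this leads to two notions of symmetry. A formula is \emph{$U$-invariant} if every $u\in U$ leaves the formula itself unchanged. It is \emph{semantically $U$-invariant} if every $u\in U$ leaves the function it computes unchanged. For subspaces $U\subset V$ (the symbol $\subset$ always denotes proper inclusion), write
\[
  m(U,V)=\min\{|x| : x\in U^\bot\setminus V^\bot\}.
\]
Our starting point is the following theorem.

\begin{thm}[Rossman \cite{Ros19}]\label{thm:old}
Let $m=m(U,V)$. Every $U$-invariant depth $d+1$ formula that is non-constant over $V$ has size at least $2^{d(m^{1/d}-1)}$.
\end{thm}

Size counts the bottom gates of a formula, and leafsize counts its leaves. The basic example is parity, where $U$ is the even-weight subspace $P$, the space $V$ is $\{0,1\}^n$, and $m=n$. We study two questions about Theorem \ref{thm:old}: whether its syntactic hypothesis can be weakened to the semantic one, and what the optimal bound is.

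\subsection{Semantic invariance}

The first open question of \cite{Ros19} asks whether semantically invariant formulas obey the same lower bound or, failing that, a bound of the form $2^{\Omega(m^{1/d})}$ or $2^{m^{\Omega(1/d)}}$. There was evidence for a positive answer. The case $d=1$ holds with no syntactic assumption \cite[Lemma 4.1]{Ros19}, and for parity a bound of $2^{\Omega(d(m^{1/d}-1))}$ holds for arbitrary formulas \cite{Has86,Ros15}.

The question is closely related to one of Bogdanov, Dinesh, Filmus, Ishai, Kaplan and Srinivasan \cite{BDF22}. If $U$ has codimension $1$ in $V$, the uniform distributions on $U$ and $V\setminus U$ agree on every set of fewer than $m(U,V)$ coordinates. Those authors ask whether such pairs of \emph{linear sources} fool $\AC$, and they obtain positive answers for weaker tests, including decision trees.

Our main result shows that the exponent $1/d$ does not survive the passage to semantic invariance.

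\begin{thm}\label{thm:sem}
For all integers $d,k\ge2$ there are subspaces $U\subset V$ of $\{0,1\}^n$, where $k^{k(d-1)}\le n\le(4k)^{2kd}$, such that
\begin{itemize}
\item $m=m(U,V)\ge k^{2d-1}$, and
\item the indicator function of $U$ is computed on all of $\{0,1\}^n$ by a depth $d+1$ formula of leafsize at most
\[
  (4k)^{18dk}\ \le\ m^{36\,m^{1/(2d-1)}}.
\]
\end{itemize}
\end{thm}

Such a formula is semantically $U$-invariant and non-constant over $V$. Hence the bound $2^{\Omega(m^{1/d})}$ is false for every $d\ge2$, even if the implied constant may depend on $d$. At depth $3$, for instance, we get leafsize $2^{O(m^{1/3}\log m)}$, while invariant formulas need size $2^{2\sqrt m-2}$. We do not decide whether the weakest of the three proposed bounds, $2^{m^{\Omega(1/d)}}$, is true.

For fixed $d$, Theorem \ref{thm:sem} has $k=\Theta(\log n/\log\log n)$ and leafsize $n^{O(1)}$. Combining it with Theorem \ref{thm:old} gives a superpolynomial gap between invariant and unrestricted complexity. Whether any gap exists was also left open in \cite{Ros19}.

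\begin{cor}\label{cor:gap}
Fix $d\ge2$. For infinitely many $n$ there is a subspace $U$ of $\{0,1\}^n$ whose indicator function has depth $d+1$ formulas of leafsize $n^{O(1)}$, but requires $U$-invariant depth $e+1$ formulas of size
\[
  2^{\Omega\left((\log n/\log\log n)^{(2d-1)/e}\right)}
\]
for each $1\le e\le 2d-2$.
\end{cor}

Thus imposing invariance raises the size to $2^{(\log n)^{2-1/d-o(1)}}$ or more at the same depth, and polynomial size cannot be recovered below depth $2d$.

The main ingredient is a linear encoding of one bit with two properties. Any $k^2$ coordinates reveal nothing about the bit, yet a DNF of width $O(k\log k)$ recovers it with one-sided error. The encoding places copies of Shamir's degree-one sharing \cite{Sha79} at the nodes of a tree, and then protects each root-to-leaf path by the coset coding of Ozarow and Wyner \cite{OW84}. The DNF succeeds because its false witnesses are concentrated on a few inputs, a phenomenon familiar from the hat puzzle \cite{EMV03}. We remove the error by covering with random translates, as in Lautemann's argument \cite{Lau83}; see Hirahara \cite{Hir17} for the general relation between one-sided approximation and one extra layer of gates.

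\subsection{Syntactic invariance}

He and Rossman \cite{HR23} extended the method of Theorem \ref{thm:old} to word problems over other groups and to formulas with majority gates. Karde\c{s} and Rossman \cite{KR26} recently proved related lower bounds for linear Karchmer--Wigderson protocols. In the original setting, Theorem \ref{thm:old} falls short of the standard construction for parity by a factor of at least $m$ in leafsize, and \cite{Ros19} poses the problem of recovering that factor for all $U\subset V$. We find the exact answer.

Let $\sigma_1(m)=2^{m-1}$ and $\lambda_1(m)=m2^{m-1}$. For $d\ge2$ and $\tau\in\{\sigma,\lambda\}$, let
\begin{equation}\label{eq:rec}
  \tau_d(m)=\min_{\substack{k,m_1,\dots,m_k\ge1\\ m_1+\dots+m_k=m}}2^{k-1}\sum_{i=1}^k\tau_{d-1}(m_i).
\end{equation}
The recurrence for $\lambda$ appears in \cite[\S2.3]{Ros19} as an upper bound for parity.

\begin{thm}\label{thm:syn}
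Let $d\ge1$ and $m=m(U,V)$. Every $U$-invariant depth $d+1$ formula $F$ that is non-constant over $V$ satisfies
\begin{align*}
  \size(F)&\ \ge\ \sigma_d(m)\ \ge\ \tfrac12\,m^{1-1/d}\cdot2^{d(m^{1/d}-1)},\\
  \leaf(F)&\ \ge\ \lambda_d(m)\ \ge\ m\cdot2^{d(m^{1/d}-1)}.
\end{align*}
For all $d,m\ge1$, each of the values $\sigma_d(m)$ and $\lambda_d(m)$ is attained by a $P$-invariant formula for the parity of $m$ variables.
\end{thm}

\section{Preliminaries}

We identify $\{0,1\}^n$ with $\F_2^n$ and write $+$ for its addition. The Hamming weight of $x$ is $|x|$, the $i$th unit vector is $e_i$, and $[n]=\{1,\dots,n\}$. Orthogonal complements are taken with respect to the standard inner product, and $\log$ has base $2$.

\subsection{AC$^0$ formulas}

We follow the conventions of \cite{Ros19}. A depth $0$ formula is a literal or a constant. A depth $e+1$ formula is a pair $(\mathsf{gate},\mathcal G)$, where $\mathsf{gate}$ is AND or OR and $\mathcal G$ is a nonempty set of depth $e$ formulas. Viewing $F$ as a tree, $\leaf(F)$ and $\size(F)$ count the occurrences of subformulas of depth $0$ and depth $1$, respectively. The \emph{clauses} of a DNF are its AND gates, and the \emph{width} of a clause is its number of literals.

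For $e\ge1$, a depth $e$ formula is $\Sigma_e$ or $\Pi_e$ according as its output gate is OR or AND. We use three operations freely.
\begin{itemize}
\item De Morgan's laws turn a $\Sigma_e$ formula $F$ into a $\Pi_e$ formula $\neg F$ with the same size and leafsize.
\item By merging output gates, a conjunction of $\Pi_e$ formulas is a $\Pi_e$ formula whose leafsize is at most the sum of theirs. The same holds for a disjunction of $\Sigma_e$ formulas.
\item Putting a gate of fan-in $1$ above each leaf turns a $\Pi_e$ formula into a $\Pi_{e+1}$ formula of the same leafsize.
\end{itemize}

\subsection{The action of $\{0,1\}^n$}

Let $F^u$ be the result of negating, throughout $F$, the literals whose index $i$ has $u_i=1$. This operation preserves depth, size and leafsize, and $F^u(x)=F(x+u)$. The set $\Stab(F)=\{u:F^u=F\}$ is a subspace, and $F$ is $U$-invariant exactly when $U\subseteq\Stab(F)$.

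\subsection{Trees and the upper bound}\label{sec:trees}

A \emph{$d$-tree} is a rooted tree whose leaves all lie at distance $d$ from the root. For an internal node $v$, let $k_v$ be its number of children. Let $\omega(v)$ be the product of $2^{k_w-1}$ over the nodes $w$ on the path from the root to $v$, both ends included. For a $d$-tree $T$, define
\[
  \sigma(T)=\sum_v\omega(v),\qquad \lambda(T)=\sum_v k_v\,\omega(v),
\]
where $v$ ranges over the parents of leaves.

Unfolding \eqref{eq:rec} shows that $\sigma_d(m)$ and $\lambda_d(m)$ are the minima of $\sigma(T)$ and $\lambda(T)$ over $d$-trees with $m$ leaves. Deleting a leaf, together with any ancestors left childless, increases neither quantity. So they are also the minima over $d$-trees with \emph{at least} $m$ leaves.

The next proposition is the standard construction for parity (cf.\ \cite[Proposition 2.1]{Ros19}).

\begin{prop}\label{prop:upper}
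For each $d$-tree $T$ with $m$ leaves, the parity of $m$ variables has a $P$-invariant depth $d+1$ formula of size at most $\sigma(T)$ and leafsize at most $\lambda(T)$.
\end{prop}

\begin{proof}
Identify the leaves with the variables. For each internal node $v$ and bit $\beta$, we define a formula $F_{v,\beta}$, with output gate OR, which says that the variables below $v$ sum to $\beta$. If $v$ is a parent of leaves, take the DNF that lists all $2^{k_v-1}$ solutions. Otherwise, let $w_1,\dots,w_k$ be the children of $v$ and take
\[
  F_{v,\beta}=\bigvee_{b_1+\dots+b_k=\beta}\ \bigwedge_{i=1}^k\neg F_{w_i,1+b_i},
\]
merging the output gates within each conjunction. By induction, $(F_{v,\beta})^u=F_{v,\beta+\gamma}$, where $\gamma$ is the sum of the coordinates of $u$ below $v$. The formulas at the root are therefore $P$-invariant. The bounds on size and leafsize follow from the same induction.
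\end{proof}

\section{Linear-algebraic lemmas}\label{sec:lin}

\subsection{Encodings of a bit}

\begin{defi}
An \emph{encoding} of length $n$ is a pair $E=(V,\ell)$, where $V$ is a subspace of $\{0,1\}^n$ and $\ell:V\to\F_2$ is a nonzero linear map. We write $m(E)=m(\ker\ell,V)$. A set $I\subseteq[n]$ is \emph{blind} if some $x\in V$ with $\ell(x)=1$ vanishes on $I$.
\end{defi}

\begin{lem}\label{la:blind}
$m(E)$ is the least size of a set that is not blind.
\end{lem}

\begin{proof}
A vector $y$ lies in $(\ker\ell)^\bot\setminus V^\bot$ exactly when $\langle y,x\rangle=\ell(x)$ for all $x\in V$. Such a $y$ with support in $I$ exists exactly when $\ell$ is a linear combination of the forms $x_i$, $i\in I$, on $V$. This holds if and only if $\ell$ vanishes on the common kernel of those forms, that is, if and only if $I$ is not blind.
\end{proof}

Let $E=(V,\ell)$ and $E'=(V',\ell')$ have lengths $n$ and $n'$. Their \emph{composition} $E\circ E'$ has length $nn'$. Its space consists of all $(x^1,\dots,x^n)\in(V')^n$ such that $y=(\ell'(x^1),\dots,\ell'(x^n))$ lies in $V$, and its linear map sends this tuple to $\ell(y)$.

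\begin{lem}\label{la:comp}
$m(E\circ E')\ge m(E)\,m(E')$.
\end{lem}

\begin{proof}
Let $|I|<m(E)m(E')$. Let $J$ be the set of $i\in[n]$ such that $I$ contains at least $m(E')$ coordinates of $x^i$. Then $|J|<m(E)$, so some $y\in V$ with $\ell(y)=1$ vanishes on $J$. If $y_i=0$, take $x^i=0$. If $y_i=1$, then $i\notin J$, so we can take $x^i\in V'$ that vanishes on $I$ and has $\ell'(x^i)=1$. The resulting tuple shows that $I$ is blind.
\end{proof}

\subsection{The tree encoding}

Fix $k\ge2$, and let $q=2^h$ be the least power of $2$ with $q\ge2k$. Set
\[
  r=2kh,\qquad N=q^kr,\qquad M=2^r=q^{2k}.
\]
Since $8\le r\le 2^{r/2}=q^k$ and $q<4k$, we have
\begin{equation}\label{eq:par}
  k\le 4r\le M,\qquad k^k\le N\le M\le(4k)^{2k}.
\end{equation}
Identify $\F_q$ with $\{0,1\}^h$ by choosing a basis over $\F_2$. Let $H$ be the $k\times2k$ Vandermonde matrix on $2k$ distinct elements of $\F_q$, so that any $k$ columns of $H$ span $\F_q^k$.

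We divide a string $x\in\{0,1\}^N$ into $q^k$ \emph{blocks} $x_c\in\F_q^{2k}$ of $r$ bits each, indexed by \emph{addresses} $c\in\F_q^k$. An address can be viewed as a path from the root of a $q$-ary tree of height $k$. Write $c_{<i}$ for its prefix of length $i-1$.

\begin{defi}\label{df:tree}
Let $W$ be the set of $x\in\{0,1\}^N$ for which there exist bits $s_1,\dots,s_k\in\F_2$ and \emph{masks} $a_p\in\F_q$, one for each string $p$ over $\F_q$ of length less than $k$, such that
\begin{equation}\label{eq:enc}
  (Hx_c)_i=a_{c_{<i}}+s_ic_i\qquad\text{for all $c\in\F_q^k$ and $i\in[k]$.}
\end{equation}
Let $\phi(x)=s_1+\dots+s_k$. The \emph{tree encoding} is $\mathcal E=(W,\phi)$.
\end{defi}

The set $W$ is an $\F_2$-subspace. If $p$ has length $i-1$ and $\bar p$ is the address obtained by appending zeros to $p$, then \eqref{eq:enc} forces
\begin{equation}\label{eq:dec}
  a_p=(Hx_{\bar p})_i,\qquad s_i=(Hx_{e_i})_i+(Hx_0)_i.
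\end{equation}
Thus $(s,a)$ is a well-defined $\F_2$-linear function of $x\in W$. It takes every possible value, because $H$ is onto. In particular, $\mathcal E$ is an encoding.

We prove three properties of $\mathcal E$. The first is that membership in $W$ can be checked locally.

\begin{lem}\label{la:checks}
$W$ is the solution set of at most $N$ homogeneous $\F_2$-linear equations, each in at most $4r$ variables.
\end{lem}

\begin{proof}
For arbitrary $x\in\{0,1\}^N$, define $a_p,s_i\in\F_q$ by \eqref{eq:dec}. Then $x\in W$ if and only if each $s_i$ lies in $\F_2$ and each equation in \eqref{eq:enc} holds. Each of these conditions is a system of homogeneous $\F_2$-linear equations involving at most four blocks. Keep a maximal independent subset of all these equations.
\end{proof}

The second property is that many coordinates are needed to determine $\phi$.

\begin{lem}\label{la:private}
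$m(\mathcal E)\ge(k+1)^2$.
\end{lem}

\begin{proof}
Let $I$ be a set of fewer than $(k+1)^2$ coordinates. We show that $I$ is blind. Call an address \emph{heavy} if $I$ contains more than $k$ bits of its block. There are at most $k$ heavy addresses.

There is a position $i\in[k]$ such that any two heavy addresses with $c_{<i}=c'_{<i}$ also have $c_i=c'_i$. This is vacuous if no address is heavy. Otherwise, let $n_j$ be the number of distinct length-$j$ prefixes of heavy addresses. Then $1=n_0\le n_1\le\dots\le n_k\le k$, so $n_{i-1}=n_i$ for some $i\in[k]$, and this $i$ has the required property.

Take $s=e_i$. Set $a_{c_{<i}}=c_i$ for each heavy $c$, which is consistent by the choice of $i$, and set all other masks to $0$. For heavy $c$, the right side of \eqref{eq:enc} is now zero in all $k$ positions, so we may take $x_c=0$. For any other $c$, the set $I$ meets at most $k$ of the $2k$ field entries of $x_c$. Set those entries to $0$. The remaining columns of $H$ span $\F_q^k$, so the other entries can be chosen to satisfy \eqref{eq:enc}. The resulting $x\in W$ vanishes on $I$ and has $\phi(x)=1$.
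\end{proof}

The third property is that a single block nevertheless gives good evidence for the value of $\phi$, provided that its address is chosen nondeterministically.

\begin{lem}\label{la:dnf}
For each $\beta\in\F_2$ there is a DNF $D_\beta$ with at most $M^2$ clauses, each on $r$ distinct variables, that accepts every $x\in W$ with $\phi(x)=\beta$ and at most half of the $x\in W$ with $\phi(x)\ne\beta$.
\end{lem}

\begin{proof}
Call $(c,b)\in\F_q^k\times\F_2^k$ a \emph{witness} for $x$ if
\[
  (Hx_c)_i=(1+b_i)c_i\qquad\text{for all }i\in[k].
\]
Let $D_\beta$ accept $x$ if there is a witness with $b_1+\dots+b_k=\beta$. For fixed $c$, this is a condition on the $r$ bits of $x_c$. Listing the accepted values of each block gives a DNF with at most $q^k2^r\le M^2$ clauses.

For $x\in W$, equation \eqref{eq:enc} shows that $(c,b)$ is a witness if and only if
\begin{equation}\label{eq:wit}
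  a_{c_{<i}}=(1+b_i+s_i)\,c_i\qquad\text{for all }i\in[k].
\end{equation}
Define an address $c^*$ recursively by $c^*_i=a_{c^*_{<i}}$. Then $(c^*,s)$ is a witness, so $D_{\phi(x)}$ accepts $x$.

Suppose that all entries of $c^*$ are nonzero. We claim that there is no other witness. Let $(c,b)$ be a witness, and assume inductively that $c_{<i}=c^*_{<i}$. The left side of \eqref{eq:wit} is then $c^*_i\ne0$. This forces $b_i=s_i$, and hence $c_i=c^*_i$, which proves the claim.

Now draw $x$ uniformly from $\{x\in W:\phi(x)\ne\beta\}$. Since $x\mapsto(s,a)$ is linear and onto, the masks are independent and uniform. For each $c$, the event $c^*=c$ prescribes the values of $k$ distinct masks, so $c^*$ is uniform in $\F_q^k$. By the claim, $D_\beta$ accepts only if some entry of $c^*$ is zero. This has probability at most $k/q\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:sem}}

We keep the parameters of \S\ref{sec:lin}. The first step removes the error in Lemma \ref{la:dnf} for several encoded bits at once.

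\begin{lem}\label{la:cover}
Let $1\le t\le4r$ and $\beta\in\F_2^t$. There is a set $R\subseteq(\ker\phi)^t$ with $|R|\le M^6$ such that, for all $y^1,\dots,y^t\in W$,
\begin{equation}\label{eq:cover}
  \bigwedge_{i=1}^t\big(\phi(y^i)=\beta_i\big)
  \quad\Longleftrightarrow\quad
  \bigvee_{(u^1,\dots,u^t)\in R}\ \bigwedge_{i=1}^t\neg D_{1+\beta_i}(y^i+u^i).
\end{equation}
\end{lem}

\begin{proof}
If $\phi(y^i)\ne\beta_i$, then $D_{1+\beta_i}$ accepts $y^i+u$ for every $u\in\ker\phi$. So the right side implies the left for any choice of $R$.

Fix a tuple satisfying the left side, and choose $u^1,\dots,u^t$ independently and uniformly from $\ker\phi$. Each $y^i+u^i$ is uniform in $\phi^{-1}(\beta_i)$. By Lemma \ref{la:dnf}, the conjunction on the right holds with probability at least $2^{-t}$. Let $R$ consist of $2^ttN$ independent samples. They all fail with probability at most $e^{-tN}$, and there are at most $2^{tN}$ tuples $(y^1,\dots,y^t)$. Hence some $R$ works for every tuple. Finally, $2^ttN\le M^4\cdot M\cdot M$ by \eqref{eq:par}.
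\end{proof}

We now iterate the tree encoding. Let $E_0=(\F_2,\mathrm{id})$ and $E_j=\mathcal E\circ E_{j-1}$, and write $E_j=(V_j,\ell_j)$. This encoding has length $N^j$. Lemmas \ref{la:comp} and \ref{la:private} give
\begin{equation}\label{eq:mj}
  m(E_j)\ge k^{2j}.
\end{equation}
The next lemma shows that each iteration costs only one layer of gates.

\begin{lem}\label{la:iter}
Let $j\ge0$ and $1\le t\le4r$.
\begin{enumerate}
\item For each $\beta\in\F_2^t$ there is a $\Sigma_{j+2}$ formula of leafsize at most $M^{9j+1}$ that, on inputs $(x^1,\dots,x^t)\in V_j^t$, decides whether $\ell_j(x^i)=\beta_i$ for all $i$.
\item There is a $\Pi_{j+2}$ formula of leafsize at most $M^{9j+5}$ that, on the same inputs, decides whether $\ell_j(x^1)+\dots+\ell_j(x^t)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $j$. For $j=0$ the formula is a DNF with one clause, of leafsize $t\le M$.

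Let $j\ge1$. Each $x^i\in V_j$ consists of $N$ elements of $V_{j-1}$. Applying $\ell_{j-1}$ to these gives a vector $y^i\in W$ with $\phi(y^i)=\ell_j(x^i)$. It therefore suffices to evaluate the right side of \eqref{eq:cover}.

For fixed $u^i$, the expression $D_{1+\beta_i}(y^i+u^i)$ is a DNF in $y^i$ with at most $M^2$ clauses. Each clause prescribes the value of $\ell_{j-1}$ on $r$ elements of $V_{j-1}$. By the induction hypothesis, the clause is computed from $x^i$ by a $\Sigma_{j+1}$ formula of leafsize at most $M^{9j-8}$. So the DNF is computed by a $\Sigma_{j+1}$ formula, and its negation by a $\Pi_{j+1}$ formula, of leafsize at most $M^{9j-6}$. The conjunction over $i\in[t]$ is still $\Pi_{j+1}$, with leafsize at most $M^{9j-5}$. A new OR gate over the elements of $R$ gives a $\Sigma_{j+2}$ formula of leafsize at most $M^{9j+1}$.

For (2), take the disjunction of the formulas from (1) over the $2^{t-1}\le M^4$ vectors $\beta$ of odd weight, and negate it.
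\end{proof}

These formulas are guaranteed to be correct only on properly encoded inputs. Semantic invariance concerns all inputs, so we must also test the encoding.

\begin{lem}\label{la:member}
For each $j\ge0$, the indicator function of $V_j$ is computed on all inputs by a $\Pi_{j+1}$ formula $B_j$ of leafsize at most $M^{9j}$.
\end{lem}

\begin{proof}
Let $B_0=(\mathrm{AND},\{1\})$. For $j\ge1$, write the input as $(x^1,\dots,x^N)$. Let $B_j$ be the conjunction of the following $\Pi_{j+1}$ formulas:
\begin{itemize}
\item $B_{j-1}(x^i)$, padded to depth $j+1$, for each $i\in[N]$;
\item for each equation of Lemma \ref{la:checks}, the formula from Lemma \ref{la:iter}(2) that tests this equation on the values $\ell_{j-1}(x^i)$.
\end{itemize}
If some $x^i\notin V_{j-1}$, a formula of the first kind rejects. Otherwise all formulas of the second kind are correct, and together they test whether $(\ell_{j-1}(x^i))_{i\in[N]}\in W$. Thus $B_j$ accepts exactly $V_j$. Its leafsize is at most $N(M^{9j-9}+M^{9j-4})\le M^{9j}$.
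\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sem}]
Let $n=kN^{d-1}$, and define
\[
  V=V_{d-1}^k,\qquad
  U=\{(x^1,\dots,x^k)\in V:\ell_{d-1}(x^1)+\dots+\ell_{d-1}(x^k)=0\}.
\]
The bounds on $n$ follow from \eqref{eq:par}. The subspaces $V$ and $U$ are the space and the kernel of $E\circ E_{d-1}$, where $E$ is the encoding given by parity on $\{0,1\}^k$. Since $m(E)=k$, Lemma \ref{la:comp} and \eqref{eq:mj} give $m=m(U,V)\ge k^{2d-1}$.

Let $F$ be the conjunction of $B_{d-1}(x^1),\dots,B_{d-1}(x^k)$, padded to depth $d+1$, and the formula of Lemma \ref{la:iter}(2) with $j=d-1$ and $t=k$. Then $F$ is a $\Pi_{d+1}$ formula. It rejects every input outside $V$, and within $V$ it accepts exactly $U$. Moreover,
\[
  \leaf(F)\le kM^{9d-9}+M^{9d-4}\le M^{9d}\le(4k)^{18dk}.
\]
Finally, $4k\le k^3$ and $54d\le36(2d-1)$, so
\[
  (4k)^{18dk}\le k^{54dk}\le m^{36k}\le m^{36\,m^{1/(2d-1)}}.\qedhere
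\]
\end{proof}

\section{Proof of Theorem \ref{thm:syn}}

As in \cite{Ros19}, we split the inputs of each gate into orbits, and as in \cite{HR23}, we express the stabilizer of a gate as an intersection over these orbits. Those arguments continue into a single orbit at each gate. We instead keep a subtree with at least $m$ leaves and add up the contributions of all its branches.

\begin{lem}\label{la:extract}
If $F$ is a $U$-invariant depth $d+1$ formula that is non-constant over $V$, then there is a $d$-tree $T$ with at least $m(U,V)$ leaves such that $\size(F)\ge\sigma(T)$ and $\leaf(F)\ge\lambda(T)$.
\end{lem}

\begin{proof}
\emph{Step 1: the tree of orbits.}
We build a $(d+1)$-tree whose nodes $v$ carry subformulas $F_v$, and we write $S_v=\Stab(F_v)$. The root $\rho$ carries $F$. If $F_v=(\mathsf{gate},\mathcal G)$, then $S_v$ permutes $\mathcal G$. Give $v$ one child $w$ for each orbit, and let $F_w$ be a representative of that orbit. The orbit has $2^{b_w}$ elements, where
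\[
  b_w=\dim S_v-\dim(S_v\cap S_w).
\]
Let $b(v)$ be the sum of $b_w$ over the non-root nodes $w$ on the path from $\rho$ to $v$, including $v$. Formulas in the same orbit have the same size and leafsize, so
\begin{equation}\label{eq:count}
  \size(F)=\sum_{\mathrm{dist}(\rho,v)=d}2^{b(v)},\qquad
  \leaf(F)=\sum_{\mathrm{dist}(\rho,v)=d+1}2^{b(v)}.
\end{equation}

Let $w$ be a child of $v$. Since the acting group is abelian, every element of $S_v+S_w$ maps the $S_v$-orbit of $F_w$ to itself. A vector that lies in $S_v+S_w$ for every child $w$ therefore fixes $F_v$. Hence $S_v=\bigcap_w(S_v+S_w)$. Taking orthogonal complements gives
\begin{equation}\label{eq:dual}
  S_v^\bot=\sum_w\big(S_v^\bot\cap S_w^\bot\big).
\end{equation}
Also, $S_v^\bot\cap S_w^\bot$ has codimension $\dim(S_v+S_w)-\dim S_w=b_w$ in $S_w^\bot$.

\smallskip
\emph{Step 2: giving each leaf its own coordinate.}
Let $\Lambda$ be the set of leaves of this tree. Define a linear map $\pi:\F_2^\Lambda\to\F_2^n$ by $\pi(e_v)=e_i$ if $F_v$ is a literal of index $i$, and $\pi(e_v)=0$ if $F_v$ is a constant. Note that $|\pi(z)|\le|z|$ for all $z$.

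For each node $v$ we define a space $Z_v$ of vectors supported on the leaves below $v$. If $v$ is a leaf, let $Z_v=\{0,e_v\}$. Otherwise, with $w$ ranging over the children of $v$, let
\[
  Y_w=Z_w\cap\pi^{-1}(S_v^\bot),\qquad Z_v=\bigoplus_wY_w.
\]
The summands are supported on disjoint sets of leaves.

We claim that $\pi(Z_v)=S_v^\bot$ for all $v$. This is immediate at leaves. If it holds at the children $w$ of $v$, then $\pi(Y_w)=S_v^\bot\cap S_w^\bot$, and \eqref{eq:dual} gives it at $v$. In particular, $Y_w$ is the preimage of $S_v^\bot\cap S_w^\bot$ under the surjection $\pi:Z_w\to S_w^\bot$, so
\begin{equation}\label{eq:codim}
  \dim Z_w-\dim Y_w=b_w.
\end{equation}

\smallskip
\emph{Step 3: a vector of minimal support.}
We have $U\subseteq S_\rho$ by invariance, and $V\not\subseteq S_\rho$ because $F$ is non-constant over $V$. So $\pi(Z_\rho)=S_\rho^\bot$ is contained in $U^\bot$ but not in $V^\bot$. Choose $z\in Z_\rho$ of least weight subject to $\pi(z)\notin V^\bot$, and let $C$ be its support. Then
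\[
  |C|\ge|\pi(z)|\ge m(U,V).
\]
Let $K$ be the space of vectors supported on $C$. If $Z_\rho\cap K$ contained some $z'\notin\{0,z\}$, then $z'$ and $z+z'$ would both be lighter than $z$, and one of them would have its image outside $V^\bot$. Therefore $\dim(Z_\rho\cap K)=1$.

Call a node \emph{live} if its subtree contains a leaf in $C$. For $w\ne\rho$, put $t_w=\dim(Y_w\cap K)$. If $w$ is not live, then $t_w=0$. If $w$ is live, then $t_w\ge1$: following the direct sums down from the root shows that the restriction of $z$ to the leaves below $w$ lies in $Y_w$, and this restriction is nonzero. Since the summands of $Z_v$ have disjoint supports, every internal node $v$ satisfies
\begin{equation}\label{eq:sum}
  \dim(Z_v\cap K)=\sum_{w\text{ child of }v}t_w.
\end{equation}
Applied to $\rho$, this shows that $\rho$ has exactly one live child $v_1$, and that $t_{v_1}=1$. The live nodes other than $\rho$ thus form a $d$-tree $T$ with root $v_1$ and $|C|$ leaves.

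\smallskip
\emph{Step 4: comparing costs.}
Let $v$ be an internal node of $T$, with $k_v$ children in $T$. By \eqref{eq:codim}, the left side of \eqref{eq:sum} is at most $t_v+b_v$. For any live child $w$, the right side is at least $t_w+k_v-1$. Thus
\[
  b_v\ge(k_v-1)+t_w-t_v.
\]
Sum this inequality along a root-to-leaf path $v_1,\dots,v_{d+1}$ of $T$. Since $t_{v_{d+1}}\ge1=t_{v_1}$, we obtain
\[
  b(v_{d+1})\ \ge\ b(v_d)\ \ge\ \sum_{i=1}^d(k_{v_i}-1)\ =\ \log\omega(v_d).
\]
Restricting the sums in \eqref{eq:count} to live nodes now gives $\size(F)\ge\sigma(T)$ and $\leaf(F)\ge\lambda(T)$.
\end{proof}

It remains to estimate the recurrences.

\begin{lem}\label{la:est}
Let $\kappa=m^{1/d}$. Then $\lambda_d(m)\ge m2^{d(\kappa-1)}$ and $\sigma_d(m)\ge\frac{m}{2\kappa}2^{d(\kappa-1)}$.
\end{lem}

\begin{proof}
Let $p\ge1$, and suppose that $A,B>0$ satisfy
\[
  A\le2^{t-1}t^{1-p},\qquad B\le2^{t-1}t^{-p}
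\]
for all positive integers $t$. We claim that, for all $e,j\ge1$,
\begin{equation}\label{eq:power}
  \lambda_e(j)\ge A^ej^p,\qquad\sigma_e(j)\ge A^{e-1}Bj^p.
\end{equation}
The case $e=1$ is the assumption on $A$ and $B$. The induction step follows from \eqref{eq:rec}, since whenever $j_1+\dots+j_k=j$, convexity gives
\[
  2^{k-1}\sum_{i=1}^k j_i^p\ge2^{k-1}k^{1-p}j^p\ge Aj^p.
\]

Now take $p=1+\kappa\ln2>3/2$, and let $A$ and $B$ be the minima of the two expressions over real $t>0$. These minima are attained at $t=\kappa$ and $t=\kappa+1/\ln2=\kappa p/(p-1)$, respectively. Hence
\[
  A=2^{\kappa-1}\kappa^{1-p},\qquad
  B=\frac A\kappa\exp(1)\Big(1-\frac1p\Big)^p\ge\frac A\kappa\exp(1)\,3^{-3/2}>\frac A{2\kappa},
\]
where we used that $(1-1/p)^p$ increases with $p$. Since $A^dm^p=m2^{d(\kappa-1)}$, the lemma follows from \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:syn}]
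The lower bounds follow from Lemmas \ref{la:extract} and \ref{la:est} and the description of $\sigma_d$ and $\lambda_d$ in \S\ref{sec:trees}. Since $m(P,\{0,1\}^m)=m$, applying Proposition \ref{prop:upper} to optimal trees shows that $\sigma_d(m)$ and $\lambda_d(m)$ are attained.
\end{proof}

\section{Remarks and open questions}

\subsection{The upper bound for parity}

When $m^{1/d}$ is an integer, the complete $m^{1/d}$-ary tree shows that $\lambda_d(m)=m2^{d(m^{1/d}-1)}$. Rossman \cite{Ros19} asked for $P$-invariant formulas within a constant factor of this leafsize for all $d\le\log m$. Such formulas do not always exist.

To see this, let $d$ be even, $m=6^{d/2}$ and $p=1+1/\log(3/2)$. The function $2^{t-1}t^{1-p}$ is log-convex and takes equal values at $t=2$ and $t=3$. This common value $A$ is therefore its minimum over the positive integers, and $A^2=8\cdot6^{1-p}$. Now \eqref{eq:power} gives $\lambda_d(m)\ge m2^{3d/2}$. This exceeds $m2^{d(m^{1/d}-1)}$ by the unbounded factor $2^{(5/2-\sqrt6)d}$.

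\subsection{Linear sources}

For any encoding $(V,\ell)$, the uniform distributions on $\ell^{-1}(0)$ and $\ell^{-1}(1)$ have the same marginal on each blind set, since one is a translate of the other by a vector vanishing there. Lemmas \ref{la:private} and \ref{la:dnf} thus give $k^2$-wise indistinguishable linear sources that a DNF of width $O(k\log k)$ distinguishes with advantage at least $1/2$. For fixed $d\ge2$, Theorem \ref{thm:sem} gives $(\log n)^{2d-1-o(1)}$-wise indistinguishable linear sources that a polynomial-size formula of depth $d+1$ distinguishes perfectly. So if the question of \cite{BDF22} has a positive answer with a polylogarithmic bound, the exponent of the logarithm at depth $d+1$ is at least $2d-1$.

\subsection{Open questions}

\begin{itemize}
\item Is $1/(2d-1)$ the correct exponent for semantically invariant formulas? We have no matching lower bound, and we do not know how to prove $2^{m^{\Omega(1)}}$ even at depth $3$.
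\item Can the leafsize in Theorem \ref{thm:sem} be reduced to $2^{O(dm^{1/(2d-1)})}$? The extra logarithm in the exponent comes from the choice $q\ge2k$.
\item Is there a $U$-invariant function in $\AC$ that has no polynomial-size $U$-invariant formulas of any constant depth?
\end{itemize}

\end{document}
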